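\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\hAut}{hAut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Locally finite groups of diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Schur says that a locally finite group of complex matrices is virtually abelian.
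We show that the analogous statement for diffeomorphism groups of closed manifolds fails in every dimension $n\geq 7$ and holds for $n\leq 4$.
We also prove that a countable locally finite group acts effectively on some closed manifold if and only if its finite subgroups act effectively on a common closed manifold.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A group is {\em locally finite} if its finitely generated subgroups are finite.
The basic example of an infinite locally finite group of diffeomorphisms is the torsion subgroup of a torus acting on a manifold.
For linear groups, there is essentially no other source of examples:
by Schur's theorem~\cite{Sch11}, a periodic subgroup of $\GL_n(\cc)$ is locally finite and virtually abelian.
The same holds in connected Lie groups~\cite{Lee76}.
It is a well-known problem to decide which properties of linear groups carry over to the diffeomorphism group of a closed manifold $M$ (see~\cite[\S 13]{Fis11}).
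For the first half of Schur's theorem, this is the Burnside problem for $\Diff(M)$.
This article is about the second half:
\begin{center}
{\em Is every locally finite subgroup of $\Diff(M)$ virtually abelian?}
\end{center}

This is a weak form of a question of Ghys~\cite[Question 13.1]{Fis11}, who asked whether $\Diff(M)$ is {\em Jordan}, i.e., whether its finite subgroups have abelian subgroups of uniformly bounded index.
Indeed, the Jordan property implies a positive answer (see Lemma~\ref{lem:local}).
Thus, the answer is positive
in dimension at most three~\cite{Zim14},
for tori~\cite{Mun10}, and
for homology spheres and manifolds with nonzero Euler characteristic~\cite{Mun19}.
In~\cite{CPS14}, Csik\'os, Pyber, and Szab\'o answered Ghys's question in the negative: they used theta groups, following Zarhin~\cite{Zar14}, to make infinitely many finite Heisenberg groups act on $T^2\times S^2$.
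However, these actions do not extend one another, and to our knowledge the weak form has remained open.
Our main result answers it.

\begin{introthm}\label{introthm1}
There is a locally finite group that is not virtually abelian and acts smoothly and freely on $T^2\times S^2\times S^3$.
Consequently, for every $n\geq 7$, Schur's theorem fails for the diffeomorphism group of some closed connected $n$-manifold.
\end{introthm}

The group in Theorem~\ref{introthm1} is a direct sum of Heisenberg groups of order $p^3$, where $p$ runs over an infinite set of primes.
It is not linear over any field (see Lemma~\ref{lem:not-va}).
In dimension eight, one can use all the odd primes at once (see Example~\ref{ex:all-primes}).

Much is known about the finite subgroups of $\Diff(M)$ taken one at a time.
In~\cite{Mun17}, Mundet i Riera proved that $\Diff(T^2\times N)$ is not Jordan if ${\rm SU}(2)$ or ${\rm SO}(3)$ acts effectively on $N$.
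In~\cite{CPS22}, Csik\'os, Pyber, and Szab\'o proved that the finite subgroups of $\Diff(M)$ have nilpotent subgroups of bounded index.
In~\cite{Sza23}, D.~R.~Szab\'o constructed, for each $r$, a compact manifold on which all finite nilpotent groups of class at most two and rank at most $r$ act effectively.
Our second theorem turns any existence result of this kind into a result about locally finite groups.

\begin{introthm}\label{introthm2}
For every compact manifold $M$, there is a closed simply connected manifold $M'$ with the following property.
If $G$ is a countable locally finite group and every finite subgroup of $G$ embeds in $\Diff(M)$, then $G$ acts smoothly and freely on $M'$.
\end{introthm}

No compatibility is assumed between the embeddings.
Theorem~\ref{introthm2} is an analogue of Mal'cev's theorem~\cite{Mal40} that a group is linear of degree $n$ if its finitely generated subgroups are.
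It implies that every periodic nilpotent group of class two and finite rank acts freely on a closed simply connected manifold (see Corollary~\ref{cor:class-two}).

Our last theorem shows that the failure of the Jordan property does not by itself force the failure of Schur's theorem.
It builds on the work of Mundet i Riera and S\'aez-Calvo~\cite{MSC22}.

\begin{introthm}\label{introthm3}
Let $M$ be a closed connected manifold of dimension at most four.
Then, every locally finite subgroup of $\Diff(M)$ is virtually abelian.
\end{introthm}

In particular, one cannot always make $G$ act effectively on $M$ itself in Theorem~\ref{introthm2} (see Example~\ref{ex:t2s2}).
Dimensions five and six are not settled here.

\subsection{Sketch of the proof}

Write a countable locally finite group $G$ as an increasing union of finite groups $G_k$.
To make $G$ act, it suffices to find $G_k$-manifolds $W_k$ such that $W_k$ and $W_{k+1}$ are $G_k$-equivariantly diffeomorphic (see Lemma~\ref{lem:glue}).

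For Theorem~\ref{introthm1}, we start with the free action of a Heisenberg group $H_r$ of order $r^3$ on an $S^3$-bundle $V_r$ over $T^2$.
The quotient is a bundle of lens spaces.
If $q\equiv 1 \pmod r$ is an odd prime, then $V_{rq}/H_r$ is obtained from $V_r/H_r$ by regluing a neighborhood of a fiber along a loop of rotations of the lens space.
Using surgery, we show that a power of this regluing has no effect after taking the product with $S^2$ (see Lemma~\ref{lem:extend}).
Dirichlet's theorem then provides the next prime $q$.

For Theorem~\ref{introthm2}, we make each $G_k$ act freely on a fixed simply connected finite complex.
For a given $k$, such actions fall into finitely many equivariant homotopy types (see Lemma~\ref{lem:finite}).
Hence, an inverse limit argument yields a compatible sequence of homotopy types.
We remove the Whitehead torsion by multiplying with $S^3$, and we pass to manifolds using the uniqueness of stable thickenings.

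For Theorem~\ref{introthm3}, a single nontrivial element with a fixed point lets a subgroup of finite index act effectively on a closed $3$-manifold, where the Jordan property is available.

\section{Preliminaries}

All manifolds and all actions on manifolds are smooth, and the manifolds in Theorems~\ref{introthm1}--\ref{introthm3} have positive dimension.
A group has {\em rank} at most $r$ if each finitely generated subgroup is generated by $r$ elements.
We write $\mu_r\leqslant S^1$ for the group of $r$-th roots of unity, and $\hAut(X)$ for the monoid of self-homotopy equivalences of a space $X$.
We will use that a diffeomorphism of finite order of a connected manifold is the identity if it fixes a point and has trivial differential there.
Indeed, it is an isometry of some metric.

In this section, we collect some elementary lemmas and the known theorems that we need.
Our reference for surgery theory is~\cite{Wal99}.

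\begin{definition}
For an odd prime $p$, the {\em Heisenberg group} $H_p$ is the group generated by two elements $a,b$ subject to $a^p=b^p=1$ and to $[a,b]$ being central.
It is nonabelian of order $p^3$.
For a set $S$ of odd primes, we set $H_S:=\bigoplus_{p\in S}H_p$.
For an odd squarefree integer $r\geq 1$, we set $H_r:=\prod_{p\mid r}H_p$, and we write $Z_r\simeq \zz/r\zz$ for its center.
\end{definition}

\begin{lemma}\label{lem:not-va}
Let $S$ be an infinite set of odd primes.
Then, $H_S$ is locally finite, it is not virtually abelian, and it is not linear over any field.
\end{lemma}

\begin{proof}
The first claim is clear.
A normal subgroup of finite index $m$ contains $H_p$ for each $p\in S$ not dividing $m$, so it is not abelian.
Finally, a faithful representation of $H_p$ in characteristic different from $p$ has dimension at least $p$.
\end{proof}

The next lemma is classical (see~\cite[\S 1.K]{KW73}).

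\begin{lemma}\label{lem:local}
Let $G$ be a locally finite group.
Assume that every finite subgroup of $G$ has a nilpotent subgroup of class at most $c$ and index at most $J$.
Then, so does $G$.
\end{lemma}

\begin{proof}
For a finite subgroup $F\leqslant G$, consider the set of its subgroups of class at most $c$ and index at most $J$.
Under intersection, these nonempty finite sets form an inverse system over a directed set.
Hence, there is a compatible family $(N_F)$.
The union of the $N_F$ is the desired subgroup.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $G$ be the union of a chain of finite groups $G_1\leqslant G_2\leqslant\cdots$.
For each $k$, let $W_k$ be a closed manifold with a free $G_k$-action, and let $\phi_k\colon W_k\to W_{k+1}$ be a $G_k$-equivariant diffeomorphism.
Then, $G$ acts freely on $W_1$.
\end{lemma}

\begin{proof}
Transport the action of $G_k$ to $W_1$ by means of $\phi_{k-1}\circ\dots\circ\phi_1$.
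Since $\phi_k$ is equivariant, the resulting action of $G_{k+1}$ extends that of $G_k$.
\end{proof}

The following two theorems are used for Theorem~\ref{introthm2}.
The first one follows from the results of Sullivan~\cite[Theorem 10.3]{Sul77} and Wilkerson~\cite{Wil76}, according to which $\pi_0\hAut(X)$ maps onto an arithmetic group with finite kernel, and from the corresponding property of arithmetic groups~\cite{Bor63}.

\begin{theorem}\label{thm:SW}
Let $X$ be a simply connected finite CW complex.
Then, $\pi_0\hAut(X)$ has finitely many conjugacy classes of finite subgroups.
\end{theorem}

An {\em $m$-thickening} of a connected finite complex $K$ is a compact $m$-manifold $N$, together with a simple homotopy equivalence $K\to N$, such that $\partial N$ is connected and $\pi_1(\partial N)\to\pi_1(N)$ is an isomorphism.
In the stable range, thickenings are classified by their stable tangent bundles~\cite[\S 5]{Wal66}.
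We only need the case of the trivial bundle.

\begin{theorem}\label{thm:Wall}
Let $K$ be a connected finite complex and let $m\geq \max\{6,2\dim K+2\}$.
Then, $K$ has a stably parallelizable $m$-thickening.
Any two of them are related by a diffeomorphism that commutes up to homotopy with the maps from $K$.
\end{theorem}

Finally, we recall the results used for Theorem~\ref{introthm3}.
Part (1) is due to Mann and Su~\cite{MS63}, and part (2) to Zimmermann~\cite{Zim14}, the case of curves and surfaces being classical.
Parts (3) and (4) are due to Mundet i Riera and S\'aez-Calvo~\cite{MSC22}; see also the introduction of~\cite{CPS22}.

\begin{theorem}\label{thm:known}
Let $M$ be a closed connected manifold. There is a constant $J$ for which the following statements hold.
\begin{enumerate}
\item If $p$ is prime and $(\zz/p\zz)^k$ embeds in $\Diff(M)$, then $k\leq J$.
\item If $\dim M\leq 3$, then every finite subgroup of $\Diff(M)$ has an abelian subgroup of index at most $J$.
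\item If $\dim M=4$, then every finite subgroup of $\Diff(M)$ has a nilpotent subgroup of class at most two and index at most $J$.
\item If $\dim M=4$, then every finite group acting freely on $M$ has an abelian subgroup of index at most $J$.
\end{enumerate}
\end{theorem}

\section{Extending actions of Heisenberg groups}

In this section, we recall the free actions of Heisenberg groups on $S^3$-bundles over the torus from~\cite[\S 2]{CPS22}, in the language of theta groups.
Then, we show that these actions can be extended after taking the product with $S^2$.

Fix an elliptic curve $E$ and a holomorphic line bundle $L$ of degree one on $E$.
Let $P_r\to E$ be the principal circle bundle of rays in $L^{\otimes r}$.
We write $P\otimes P'$ for the tensor product of principal circle bundles.

\begin{lemma}\label{lem:theta}
For all odd squarefree $r$, there are actions of $H_r$ on $P_r$, commuting with $S^1$, that satisfy the following conditions:
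\begin{enumerate}
\item the center $Z_r$ acts through an isomorphism $Z_r\to\mu_r$,
\item the quotient $H_r/Z_r$ acts on $E$ as the group $E[r]$ of translations by $r$-torsion points, and
\item if $rq$ is odd and squarefree, then $P_{rq}\simeq P_r^{\otimes q}$ as $H_r$-equivariant circle bundles.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{G}_r$ be the group of holomorphic bundle automorphisms of $L^{\otimes r}$ that cover a translation.
By~\cite[\S 23]{Mum70}, there is a central extension
\[
1\to\cc^*\to\mathcal{G}_r\to E[r]\to 1
\]
whose commutator pairing is nondegenerate.
For each odd prime $p$, lift a basis of $E[p]$ to $a,b\in\mathcal{G}_p$ and rescale the lifts so that $a^p=b^p=1$.
Their commutator is a primitive $p$-th root of unity, so they generate a copy of $H_p$.

If $p\mid r$, then $H_p$ acts on $L^{\otimes r}=(L^{\otimes p})^{\otimes r/p}$.
Its center acts faithfully by scalars, because $r/p$ is prime to $p$.
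Commutators in $\mathcal{G}_r$ are central, so elements of coprime orders commute.
Hence, we obtain an action of $H_r$.
The three conditions hold by construction.
\end{proof}

Let $S^1$ act on $S^3\subset\cc^2$ by scalar multiplication, and set
\[
V_r:=P_r\times_{S^1}S^3.
\]
The action of $H_r$ on $V_r$ is free.
Indeed, the elements outside $Z_r$ have no fixed points on $E$, and $Z_r$ acts freely on each fiber.

\begin{lemma}\label{lem:trivial}
Let $P$ be a principal circle bundle over a $2$-torus. Then, the $S^3$-bundle $P\times_{S^1}S^3$ is trivial.
In particular, $V_r$ is diffeomorphic to $T^2\times S^3$.
\end{lemma}

\begin{proof}
It is the sphere bundle of $\ell\oplus\ell$, where $\ell$ is the line bundle associated to $P$.
As a real vector bundle, $\ell\oplus\ell$ is isomorphic to $\ell\oplus\overline{\ell}$.
The latter is a complex vector bundle with $c_1=0$ over a surface, so it is trivial.
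\end{proof}

The following lemma is the reason for the factor $S^2$ in Theorem~\ref{introthm1}.

\begin{lemma}\label{lem:extend}
Let $\Sigma:=S^3/\mu_r$ and let $\gamma\colon S^1\to\Diff(\Sigma)$ be a smooth loop based at the identity.
Let $\tau$ be the diffeomorphism of $S^1\times\Sigma$ given by $\tau(u,x)=(u,\gamma(u)x)$.
Then, there is $m\geq 1$ such that $\tau^m\times\id_{S^2}$ extends to a diffeomorphism of $D^2\times\Sigma\times S^2$.
\end{lemma}

\begin{proof}
By obstruction theory, $\pi_1(\hAut(\Sigma),\id)$ has a finite filtration whose factors are subquotients of the groups $H^i(\Sigma;\pi_{i+1}(\Sigma))$ with $0\leq i\leq 3$.
These groups are $\zz/r\zz$, $0$, $\zz/r\zz$, and $\zz/2\zz$.
Thus, the loop $\gamma$ has finite order $m_1$ in $\pi_1(\hAut(\Sigma),\id)$.
Choose
\[
\alpha\in\pi_2(\hAut(\Sigma),\Diff(\Sigma))
\quad\text{with}\quad
\partial\alpha=[\gamma]^{m_1}.
\]

An element of this relative homotopy group is represented by a homotopy equivalence of $D^2\times\Sigma$, fibered over $D^2$, that is a diffeomorphism on the boundary.
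Its normal invariant relative to the boundary defines a map
\[
\eta\colon\pi_2(\hAut(\Sigma),\Diff(\Sigma))\to
[(D^2\times\Sigma)/\partial,\,{\rm G/O}]=\pi_2(\Map(\Sigma,{\rm G/O})).
\]
This map is a homomorphism, as both group laws are given by juxtaposition of discs.
The homotopy groups of ${\rm G/O}$ are finitely generated, and they are finite in degrees not divisible by $4$.
The reduced rational cohomology of $(D^2\times\Sigma)/\partial$ lies in degrees $2$ and $5$.
Hence, the target of $\eta$ is finite, and $\eta(\alpha^{m_2})=0$ for some $m_2\geq 1$.

Set $m:=m_1m_2$.
The pointwise power $\gamma^m$ represents $[\gamma]^m$.
So, we may represent $\alpha^{m_2}$ by a homotopy equivalence
\[
h\colon D^2\times\Sigma\to D^2\times\Sigma
\quad\text{with}\quad
h|_{S^1\times\Sigma}=\tau^m.
\]
Since $D^2$ is contractible, $h$ is freely homotopic to the identity, and so it is simple.
Its normal invariant vanishes.
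Thus, there is a normal cobordism
\[
F\colon U\to D^2\times\Sigma\times[0,1]
\]
relative to the boundary, between $h$ and the identity.
The map $F$ is a simple homotopy equivalence on $\partial U$.

Now, consider the $8$-dimensional surgery problem $F\times\id_{S^2}$.
It is one face of the normal map $F\times\id_{D^3}$.
On the other face, $\partial U\times D^3$, this normal map is a simple homotopy equivalence.
By the cobordism invariance of surgery obstructions~\cite[Chapter 9]{Wal99}, the obstruction of $F\times\id_{S^2}$ in $L^s_8(\zz[\pi_1(\Sigma)])$ is zero.
Therefore, surgery on the interior of $U\times S^2$ produces an $s$-cobordism, relative to the boundary, between $h\times\id_{S^2}$ and the identity.
By the $s$-cobordism theorem, there is a diffeomorphism of $D^2\times\Sigma\times S^2$ that agrees with $h\times\id_{S^2}$ on the boundary.
\end{proof}

\begin{theorem}\label{thm:step}
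Let $r\geq 1$ be odd and squarefree.
Then, there is an odd prime $q$, not dividing $r$, for which $V_r\times S^2$ and $V_{rq}\times S^2$ are $H_r$-equivariantly diffeomorphic.
Here, the action on $S^2$ is trivial.
\end{theorem}

\begin{proof}
Let $\pi\colon E\to E':=E/E[r]$ be the quotient map.
By Lemma~\ref{lem:theta}, the center $Z_r$ acts trivially on $P_r^{\otimes r}$.
Hence, $P_r^{\otimes r}$ is equivariantly isomorphic to $\pi^*\Lambda$ for a circle bundle $\Lambda$ on $E'$.
Write $E'=D\cup E_0'$, where $D$ is a closed disc and $E'_0$ is the closure of its complement.
Trivialize $\Lambda$ over $D$ and over $E_0'$.
Let $\gamma\colon\partial D\to S^1$ be the transition function, normalized to be $1$ at a base point.

The quotient $V_r/H_r$ is a bundle over $E'$ with fiber $\Sigma=S^3/\mu_r$.
Lift $D$ to $E$ and trivialize $P_r$ over the lift.
This identifies the part of $V_r/H_r$ over $D$ with $D\times\Sigma$, compatibly with the scalar action of $S^1$ on the fibers.
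Through this action, we regard $\gamma$ as a loop in $\Diff(\Sigma)$.
Let $\tau$ and $m$ be as in Lemma~\ref{lem:extend}.

By Dirichlet's theorem, there is a prime $q\equiv 1\pmod{2rm}$.
Write $q=1+rt$, so that $m$ divides $t$.
By Lemma~\ref{lem:theta}, we have an $H_r$-equivariant isomorphism
\[
P_{rq}\simeq P_r\otimes\pi^*\Lambda^{\otimes t}.
\]
Thus, the trivializations of $\Lambda$ identify $V_{rq}$ with $V_r$ equivariantly, both over $\pi^{-1}(D)$ and over $\pi^{-1}(E'_0)$.
The two identifications differ by the scalar $(\gamma\circ\pi)^t$.
In other words, $V_{rq}/H_r$ is obtained from $V_r/H_r$ by removing $D\times\Sigma$ and gluing it back by $\tau^{\pm t}$.

Since $m$ divides $t$, the map $\tau^{\pm t}\times\id_{S^2}$ extends over $D\times\Sigma\times S^2$.
We obtain a diffeomorphism
\[
\psi\colon (V_r/H_r)\times S^2\to (V_{rq}/H_r)\times S^2
\]
that is the given identification over $E'_0$.
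The part over $E'_0$ is connected, and its fundamental group surjects onto that of the whole manifold.
Over this part, $\psi$ lifts to an isomorphism of principal $H_r$-coverings.
Therefore, it does so globally.
\end{proof}

\section{Compatible actions on finite complexes}

In this section, we prove the homotopy-theoretic version of Theorem~\ref{introthm2}.
We start with a finiteness statement.

\begin{lemma}\label{lem:finite}
Let $d\geq 2$, let $X$ be a simply connected finite complex of dimension at most $d$, and let $H$ be a finite group.
Then, the free $H$-CW complexes of dimension at most $d$ that are homotopy equivalent to $X$ fall into finitely many $H$-homotopy types.
\end{lemma}

\begin{proof}
Let $X\to P$ be the $d$-th Postnikov section.
This map is $(d+1)$-connected and $\dim X\leq d$, so $[X,X]=[X,P]=[P,P]$.
In particular,
\[
\pi_1(B\hAut(P))\simeq\pi_0\hAut(X).
\]
By Theorem~\ref{thm:SW}, there are finitely many conjugacy classes of homomorphisms from $H$ to this group.
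For $i\geq 2$, the group $\pi_i(B\hAut(P))$ is the $(i-1)$-th homotopy group of a component of $\Map(P,P)\simeq\Map(X,P)$.
Since $X$ is finite and the homotopy groups of $P$ are finitely generated, this abelian group is finitely generated.
It vanishes for $i>d+1$.
Hence, for any action of $H$ on the coefficients, the groups
\[
H^i(H;\pi_i(B\hAut(P))),\qquad i\geq 2,
\]
are finite, and almost all of them are zero.
By obstruction theory, the set $[BH,B\hAut(P)]$ is finite.
Thus, there are finitely many fibrations over $BH$ with fiber $P$, up to fiber homotopy equivalence~\cite{May75}.

Let $Y$ be an $H$-complex as in the statement, and let $Q$ be the $d$-th Postnikov section of $Y/H$.
The classifying map $Y/H\to BH$ factors through a map $Q\to BH$ with homotopy fiber $P$.
It suffices to show that this fibration determines the $H$-homotopy type of $Y$.

Let $Y'$ be a second complex, and assume that there is a homotopy equivalence $Q\to Q'$ over $BH$.
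The map $Y'/H\to Q'$ is $(d+1)$-connected.
So, the composition $Y/H\to Q\to Q'$ lifts, up to homotopy, to a map $f\colon Y/H\to Y'/H$.
This map induces isomorphisms on $\pi_i$ for $i\leq d$, and both complexes have dimension at most $d$.
By Whitehead's theorem, $f$ is a homotopy equivalence.
It commutes up to homotopy with the classifying maps, so it lifts to an $H$-homotopy equivalence $Y\to Y'$.
\end{proof}

\begin{theorem}\label{thm:tower}
Let $M$ be a compact manifold.
There are an integer $d\geq 2$ and a simply connected finite complex $X$ of dimension $d$ with the following property.
Let $G_1\leqslant G_2\leqslant\cdots$ be finite groups, each of which embeds in $\Diff(M)$.
Then, there are finite free $G_k$-CW complexes $Y_k$ of dimension at most $d$, homotopy equivalent to $X$, and $G_k$-homotopy equivalences $Y_k\to Y_{k+1}$.
\end{theorem}

\begin{proof}
By means of an invariant collar, a finite group that acts effectively on $M$ acts effectively on its double.
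So, we may assume that $M$ is closed.
Such a group also acts effectively on the product of the components of $M$, regarded as the space of sections of $M\to\pi_0(M)$.
So, we may assume that $M$ is connected.

Let $F$ be the orthonormal frame bundle of $M$.
It is a closed manifold whose diffeomorphism type does not depend on the metric.
Let $X:=F*F*F$ be the triple join and let $d:=\dim X$.
A join of three nonempty complexes is simply connected.
A finite subgroup $H\leqslant\Diff(M)$ preserves a metric, and hence acts freely on $F$.
Lifting a triangulation of $F/H$, we see that the diagonal action makes $X$ a finite free $H$-complex of dimension $d$.

Let $\mathcal{S}_k$ be the set of $G_k$-homotopy types of finite free $G_k$-CW complexes of dimension at most $d$ that are homotopy equivalent to $X$.
It is nonempty by the previous paragraph, and it is finite by Lemma~\ref{lem:finite}.
Restricting the action defines maps $\mathcal{S}_{k+1}\to\mathcal{S}_k$.
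Thus, $\varprojlim\mathcal{S}_k$ is nonempty, and any of its elements gives the complexes $Y_k$.
\end{proof}

\section{Proof of the Main Theorems}

In this section, we prove the three theorems of the introduction and deduce a corollary about nilpotent groups.

\begin{proof}[Proof of Theorem~\ref{introthm1}]
Set $r_1:=1$.
Given $r_k$, let $q_k$ be the prime provided by Theorem~\ref{thm:step}, and set $r_{k+1}:=r_kq_k$.
The primes $q_k$ are distinct, so they form an infinite set $S$.
Apply Lemma~\ref{lem:glue} to $G_k:=H_{r_k}$ and $W_k:=V_{r_k}\times S^2$.
We obtain a free action of $H_S$ on $V_1\times S^2$.
This manifold is diffeomorphic to $T^2\times S^2\times S^3$ by Lemma~\ref{lem:trivial}.
By Lemma~\ref{lem:not-va}, the group $H_S$ is locally finite and not virtually abelian.
For $n>7$, take the product with $T^{n-7}$.
\end{proof}

In the next proof, we pass from complexes to manifolds by thickening.
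Qin and Su~\cite{QS25} make a similar passage from self-covering complexes to self-covering manifolds.

\begin{proof}[Proof of Theorem~\ref{introthm2}]
Let $X$ and $d$ be as in Theorem~\ref{thm:tower}, and set $m:=2d+8$.
Let $M'$ be the boundary of the stably parallelizable $m$-thickening of $X\times S^3$.
It is closed and simply connected, and it only depends on $M$.

Write $G$ as the union of a chain of finite subgroups $G_k$ with $G_1$ trivial.
Let $Y_k$ be the complexes given by Theorem~\ref{thm:tower}.
We have homotopy equivalences $f_k\colon Y_k/G_k\to Y_{k+1}/G_k$ that are compatible with the principal $G_k$-coverings.
Set $K_k:=(Y_k/G_k)\times S^3$.
Since $\chi(S^3)=0$, the product formula for Whitehead torsion~\cite{KS65} shows that
\begin{equation}\label{eq:simple}
f_k\times\id_{S^3}\colon K_k\to (Y_{k+1}/G_k)\times S^3
\end{equation}
is a simple homotopy equivalence.

Let $N_k$ be the stably parallelizable $m$-thickening of $K_k$.
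Let $\widetilde{N}_k\to N_k$ be the principal $G_k$-covering that pulls back to $Y_k\times S^3\to K_k$.
Simple homotopy equivalences lift to simple homotopy equivalences of finite covers.
Hence, $\widetilde{N}_{k+1}/G_k$ is a stably parallelizable $m$-thickening of $(Y_{k+1}/G_k)\times S^3$.
By~\eqref{eq:simple}, it is also a thickening of $K_k$.
By Theorem~\ref{thm:Wall}, there is a diffeomorphism
\[
N_k\to\widetilde{N}_{k+1}/G_k
\]
that commutes up to homotopy with the maps from $K_k$.
The principal $G_k$-coverings of both sides pull back to $Y_k\times S^3\to K_k$.
Therefore, this diffeomorphism lifts to a $G_k$-equivariant diffeomorphism $\widetilde{N}_k\to\widetilde{N}_{k+1}$.

Apply Lemma~\ref{lem:glue} to $W_k:=\partial\widetilde{N}_k$.
We conclude that $G$ acts freely on $\partial N_1$.
Finally, $K_1$ is homotopy equivalent to the simply connected complex $X\times S^3$, and any such equivalence is simple.
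By Theorem~\ref{thm:Wall}, the manifold $\partial N_1$ is diffeomorphic to $M'$.
\end{proof}

\begin{corollary}\label{cor:class-two}
For every $r\geq 1$, there is a closed simply connected manifold on which every periodic nilpotent group of class at most two and rank at most $r$ acts freely.
\end{corollary}

\begin{proof}
Such a group is an extension of two periodic abelian groups of finite rank.
Hence, it is countable and locally finite.
By~\cite{Sza23}, there is a compact manifold $M$ such that $\Diff(M)$ contains every finite nilpotent group of class at most two and rank at most $r$.
Apply Theorem~\ref{introthm2} to $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm3}]
Let $G\leqslant\Diff(M)$ be locally finite.
If $\dim M\leq 3$, the claim follows from Theorem~\ref{thm:known}.(2) and Lemma~\ref{lem:local}.
Assume that $\dim M=4$.
By Theorem~\ref{thm:known}.(3) and Lemma~\ref{lem:local}, we may assume that $G$ is nilpotent of class at most two.
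If $G$ acts freely, then it is virtually abelian by Theorem~\ref{thm:known}.(4) and Lemma~\ref{lem:local}.

Otherwise, some $g\neq 1$ in $G$ has a fixed point.
The map $h\mapsto[g,h]$ is a homomorphism from $G$ to its center, and its image is killed by the order of $g$.
An infinite abelian group of finite exponent contains elementary abelian groups of arbitrarily large rank.
By Theorem~\ref{thm:known}.(1), the image is finite.
Thus, the centralizer of $g$ has finite index in $G$.

The fixed set of $g$ is a finite disjoint union of closed submanifolds of positive codimension.
Let $F$ be one of its components.
Let $B$ be a component of the bundle of rays in the normal bundle $TM|_F/TF$.
Then, $B$ is a closed connected $3$-manifold that surjects onto $F$.
A subgroup $G'$ of finite index in the centralizer of $g$ preserves both $F$ and $B$.

We claim that $G'$ acts effectively on $B$.
If $h\in G'$ acts trivially on $B$, then it fixes $F$ pointwise and acts on each normal space by a positive scalar.
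Since $h$ has finite order, its differential along $F$ is the identity, and so $h=1$.
Hence, $G'$ is a locally finite subgroup of $\Diff(B)$.
By the case of dimension three, $G'$ is virtually abelian, and so is $G$.
\end{proof}

\section{Examples and Questions}

In this section, we give two examples that complement the main theorems, and we state two questions.
The first example shows that the restriction on the primes in Theorem~\ref{introthm1} disappears if $S^2$ is replaced with $S^3$.

\begin{example}\label{ex:all-primes}
Let $S$ be the set of all odd primes.
We show that $H_S$ acts freely on $T^2\times S^3\times S^3$.

Let $Y(a,b)$ be $S^3\times S^3$ with the circle action $\lambda\cdot(x,y)=(\lambda^ax,\lambda^by)$.
Assume that $a$ and $b$ are coprime, so that the action is free.
The quotient is a closed simply connected $5$-manifold with second homology group $\zz$.
It is a principal circle bundle over $S^2\times S^2$, so it is spin.
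By Smale's classification~\cite{Sma62}, it is diffeomorphic to $S^2\times S^3$, as observed by Wang and Ziller~\cite{WZ90}.
The Euler class of $Y(a,b)$ generates $H^2(S^2\times S^3;\zz)$, because $Y(a,b)$ is simply connected.
A reflection of $S^2$ exchanges the two generators.
Hence, $Y(a,b)$ is equivariantly diffeomorphic to $Y(1,0)$.

Set $W_r:=V_r\times S^3=P_r\times_{S^1}Y(1,0)$, and let $q$ be any odd prime not dividing $r$.
The bundle $P_r^{\otimes r}$ is pulled back from $E/E[r]$.
By Lemma~\ref{lem:trivial}, the bundle $P_r^{\otimes r}\times_{S^1}S^3$ is $H_r$-equivariantly isomorphic to $E\times S^3$, with trivial action on $S^3$.
Thus, we have $H_r$-equivariant diffeomorphisms
\[
W_{rq}\simeq P_r\times_{S^1}Y(q,0)\simeq P_r\times_{S^1}Y(q,r)\simeq P_r\times_{S^1}Y(1,0)=W_r.
\]
The claim follows from Lemma~\ref{lem:glue}.
\end{example}

The second example shows that the manifold has to change in Theorem~\ref{introthm2}.

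\begin{example}\label{ex:t2s2}
Let $r$ be odd and squarefree.
As in~\cite{CPS14}, the group $H_r$ acts effectively on the projective bundle $\mathbb{P}(L^{\otimes r}\oplus L^{\otimes -r})$, which is diffeomorphic to $T^2\times S^2$.
Hence, for every set $S$ of odd primes, all the finite subgroups of $H_S$ embed in $\Diff(T^2\times S^2)$.
If $S$ is infinite, then $H_S$ does not embed, by Theorem~\ref{introthm3} and Lemma~\ref{lem:not-va}.
\end{example}

\begin{remark}
The actions in Theorems~\ref{introthm1} and~\ref{introthm2} can be chosen to preserve a smooth volume.
In the setting of Lemma~\ref{lem:glue}, with $W_k$ connected, fix a $G_k$-invariant positive smooth density of total mass one on each $W_k$.
By Moser's theorem on $W_k/G_k$, each $\phi_k$ is equivariantly isotopic to a diffeomorphism that respects these densities.
\end{remark}

Theorems~\ref{introthm1} and~\ref{introthm3} leave two dimensions undecided.

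\begin{question}
Let $M$ be a closed manifold of dimension five or six, for instance $T^2\times S^3$.
Is every locally finite subgroup of $\Diff(M)$ virtually abelian?
\end{question}

Our diffeomorphisms come from surgery theory and have no reason to respect a complex structure.

\begin{question}
Is every locally finite group of biholomorphisms of a compact complex manifold virtually abelian?
\end{question}

\end{document}
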